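\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\U{\mathcal U}
\def\N{\mathcal N}
\def\Ha{\mathcal H}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Continuous functions and poles in $\W^p(K)$]{Continuous functions and poles in Kigami's Sobolev space $\W^p(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

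\begin{abstract}
Let $p\in(1,\infty)$ and let $(K,d)$ be a $p$-conductively homogeneous compact metric space in Kigami's framework. Cao, Chen and Kumagai proved that $\W^p(K)\subset C(K)$ exactly when $p>\dim_{AR}(K,d)$. Under the same hypotheses we show that $\W^p(K)\cap C(K)$ is always dense both in $\W^p(K)$ and in $C(K)$, which solves Kigami's regularity problem for $p>1$. We also find the largest Hausdorff dimension of a set on which a function in $\W^p(K)$ can blow up. The main step produces continuous cutoff functions from an upper bound on conductances alone, with no Poincar\'e or Harnack inequality. For $p=1$ density fails on the Sierpi\'nski gasket.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, three classical facts describe how $W^{1,p}(\R^d)$ is related to the continuous functions. Its continuous elements are dense. All of its elements are continuous if $p>d$. If $p\le d$, an element can blow up on any compact set of finite $(d-p)$-dimensional Hausdorff measure, but on no set of larger dimension. See \cite[Chapter 4]{EG} for the underlying theory.

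Following the method of Kusuoka and Zhou \cite{KZ}, Kigami \cite{Ki} defined a Sobolev space $\W^p(K)$ on a compact metric space $(K,d)$ by rescaling the $p$-energies of approximating graphs. His main hypothesis is called $p$-conductive homogeneity. He showed that $\W^p(K)$ is a dense subspace of $C(K)$ when $p$ exceeds the Ahlfors regular conformal dimension $\dim_{AR}(K,d)$, the infimum of the dimensions of the Ahlfors regular metrics quasisymmetric to $d$. Cao, Chen and Kumagai \cite[Theorem 1.1]{CCK} proved his conjecture that the inclusion $\W^p(K)\subset C(K)$ fails for $1<p\le\dim_{AR}(K,d)$, by constructing a function that is unbounded near a given point. Their theorem does not say whether $\W^p(K)$ then contains any non-constant continuous function. The density of $\W^p(K)\cap C(K)$ is Kigami's regularity problem \cite[Section 6.3, Problem 1]{Ki}. Both \cite{Ki} and \cite{CCK} attribute its difficulty to the absence of an elliptic Harnack inequality.

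We recall what is known in the range $p\le \dim_{AR}(K,d)$. For $p=2$, Barlow and Bass \cite{BB} treated generalized Sierpi\'nski carpets by a coupling argument. Murugan and Shimizu \cite{MS} proved regularity on the planar carpet for all $p>1$, through a Harnack inequality whose proof needs a restriction on the dimension. Certain Laakso-type spaces are treated in \cite{AES}. Eriksson-Bique \cite{EB} derived the cutoff Sobolev inequality, the usual route to Harnack inequalities, from volume doubling, a Poincar\'e inequality and a capacity upper bound, for energies that are already assumed to be regular. The most recent result we know is due to Murugan \cite{Mu}. He proved a Poincar\'e inequality on all generalized Sierpi\'nski carpets for all $p>1$ and, by way of a Harnack inequality, solved Kigami's problem within that class.

In this paper we solve the problem for all conductively homogeneous spaces and all $p>1$, and we make the theorem of \cite{CCK} quantitative. Let $r\in(0,1)$ be the scaling ratio of the cells and $\sigma>0$ the scaling factor of the energies (see Section \ref{sec2}), and put
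\[
s=\frac{\log\sigma}{\log r}.
\]
For the unit cube of $\R^d$ one has $s=d-p$. We write $\Ha^s$ for the $s$-dimensional Hausdorff measure, and call $x$ a \emph{pole} of $f$ if $\operatorname{ess\,inf}_{B(x,\rho)}f\to\infty$ as $\rho\downarrow0$.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, and let $(K,d)$ be a connected compact metric space that satisfies \cite[Assumption 2.15]{Ki} and is $p$-conductively homogeneous.
\begin{enumerate}[\rm(i)]
\item $\W^p(K)\cap C(K)$ is dense in the Banach space $\W^p(K)$ and in $(C(K),\|\cdot\|_\infty)$.
\item If $p>\dim_{AR}(K,d)$, then $s<0$ and $\W^p(K)\subset C(K)$. If $p\le\dim_{AR}(K,d)$, then $s\ge0$, and for every compact $Z\subset K$ with $\Ha^s(Z)<\infty$ there is $f\in\W^p(K)$ which is continuous as a map $K\to[0,\infty]$ and satisfies $f^{-1}(\infty)=Z$.
\item If $p\le\dim_{AR}(K,d)$, then the set of poles of any $f\in\W^p(K)$ has Hausdorff dimension at most $s$, and this bound is attained.
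\end{enumerate}
\end{theorem}

The first sentence of (ii) is Kigami's, and taking $Z$ to be a point recovers \cite[Theorem 1.1]{CCK}. Part (i) also removes the condition $\dim_{AR}(K,d)<2$ from Kigami's construction of a diffusion.

\begin{corollary}\label{dirichlet}
Under the hypotheses of Theorem \ref{main} with $p=2$, there is a strongly local regular Dirichlet form $(\E,\W^2(K))$ on $L^2(K,\mu)$ such that $\E(f,f)$ is comparable to $\sup_{n\ge1}\sigma^n\E^n_2(P_nf)$.
\end{corollary}

The heart of the paper is Theorem \ref{cutoff}, whose hypotheses are much weaker. It says that an upper bound on discrete conductances, by itself, yields uniformly convergent discrete cutoff functions whose energies are of the same order. It involves no reference measure and applies where Poincar\'e inequalities are false. On the other hand, our method gives no modulus of continuity and does not prove a Harnack inequality. Kigami's problem was also posed for $p=1$, and Proposition \ref{gasket} shows that there the answer is negative.

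\section{Settings}\label{sec2}

We use the notation of \cite{Ki,CCK}. Let $T$ be a locally finite tree with root $\emptyset$ in which every vertex has a child. Write $|w|$ for the generation of $w\in T$, $T_n=\{w:|w|=n\}$, $\pi(w)$ for the parent of $w$, and $S(w)$ for its set of children. For $A\subset T_n$, let $S^m(A)\subset T_{n+m}$ be the set of descendants of $A$ after $m$ generations.

\begin{definition}
A \emph{partition} of a connected compact metric space $(K,d)$ is a family $\{K_w\}_{w\in T}$ of non-empty connected compact sets, called cells, such that $K_\emptyset=K$, $K_w=\bigcup_{a\in S(w)}K_a$, and the cells along any infinite ray from the root intersect in a single point.
\end{definition}

By K\"onig's lemma, $\delta_n:=\max_{w\in T_n}\diam K_w$ decreases to $0$. Distinct $a,b\in T_n$ form an \emph{edge} if $K_a\cap K_b\ne\emptyset$. The resulting graph on $T_n$ is connected, and $\Gamma_N(w)$ denotes its closed ball of radius $N$ about $w$.

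\begin{assumption}\label{ass}
There is $L_*$ such that $\#\Gamma_1(w)\le L_*+1$ for all $w\in T$. Each $K_w$ contains a point that lies in no other cell of generation $|w|$.
\end{assumption}

Put $Q_\emptyset=K$. If $a_1,\dots,a_j$ are the children of $w$, put $Q_{a_i}=(Q_w\cap K_{a_i})\setminus\bigcup_{l<i}K_{a_l}$. The families $\{Q_w\}_{w\in T_n}$ are nested Borel partitions of $K$, with $\emptyset\ne Q_w\subset K_w$. \emph{We identify each $g\in l(T_n):=\R^{T_n}$ with the function on $K$ that equals $g(w)$ on $Q_w$.}

\begin{definition}
For $A\subset T_n$ let $\E^n_{p,A}(g)$ be the sum of $|g(a)-g(b)|^p$ over the edges $\{a,b\}\subset A$, and let $\E^n_p=\E^n_{p,T_n}$. For $w\in T_k$, $M\ge1$ and $m\ge0$, the \emph{conductance} $\E_{M,p,m}(w)$ is the minimum of $\E_p^{k+m}(g)$ over all $g\in l(T_{k+m})$ with $g=1$ on $S^m(w)$ and $g=0$ outside $S^m(\Gamma_M(w))$. Once $\sigma>0$ is fixed, we write
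\[
e_n(g)=\sigma^n\E^n_p(g).
\]
\end{definition}

\begin{theorem}\label{cutoff}
Let $p\in(1,\infty)$ and suppose that Assumption \ref{ass} holds. Suppose that for some $M\ge1$ and $c,\sigma>0$,
\begin{equation}\label{cap}
\E_{M,p,m}(w)\le c\,\sigma^{-m}\qquad\text{for all }m\ge0\text{ and }|w|\ge1.
\end{equation}
Put $F_w=\bigcup\{K_a:a\in T_{|w|}\setminus\Gamma_{M+2}(w)\}$. Then for every $w$ with $|w|\ge1$ there are $f_w\in C(K)$ and $g_{w,n}\in l(T_n)$, all with values in $[0,1]$, such that
\begin{enumerate}[\rm(i)]
\item $f_w$, and $g_{w,n}$ for all large $n$, equal $1$ on $K_w$ and $0$ on $F_w$;
\item $\|g_{w,n}-f_w\|_\infty\to0$ and $\limsup_{n\to\infty}e_n(g_{w,n})\le C\sigma^{|w|}$.
\end{enumerate}
The constant $C$ depends only on $p$, $L_*$, $M$ and $c$.
\end{theorem}

\begin{remark}
Condition \eqref{cap} does not imply a Poincar\'e inequality. Take $K=[0,1]^2\cup[-1,0]^2$ with dyadic cells, $1<p<2$ and $\sigma=2^{p-2}$. Lipschitz cutoffs give \eqref{cap}, while the indicator of one square has rescaled energy $\sigma^n\to0$.
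\end{remark}

We now describe the setting of Theorem \ref{main}. Kigami's \cite[Assumption 2.15]{Ki} provides a partition, a volume doubling probability measure $\mu$, an integer $M_*\ge1$ and a ratio $r\in(0,1)$. The space has diameter $1$. Apart from the results quoted in Remark \ref{facts}, we need only Assumption \ref{ass} and the following consequences of it (see \cite[Proposition 2.16]{Ki}). For some $C$:
\begin{enumerate}[(K1)]
\item $\#S(w)\le C$ and $\diam K_w\le Cr^{|w|}$, and a set of diameter at most $r^n$ meets at most $C$ cells of generation $n$;
\item $0<\mu(K_w)=\sum_{a\in S(w)}\mu(K_a)$, and $\mu(K_a)\le C\mu(K_b)$ for every edge $\{a,b\}$.
\end{enumerate}
In particular $\mu(Q_w)=\mu(K_w)$. For $f\in L^1(K,\mu)$, let $P_nf\in l(T_n)$ be given by the $\mu$-averages of $f$ over the cells. Then $P_ng=g$ for $g\in l(T_n)$.

\begin{definition}[{\cite[Definition 3.4]{Ki}}]
Fix a covering system $\mathcal I$ in the sense of \cite[Definition 2.29]{Ki}; the basic example is the collection of all edges. The \emph{neighbor disparity constant} $\sigma_{p,m}$ is the least number such that
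\[
\E^n_{p,A}(P_nf)\le\sigma_{p,m}\,\E^{n+m}_{p,S^m(A)}(P_{n+m}f)
\]
for all $n\ge1$, all $A\in\mathcal I$ with $A\subset T_n$, and all $f\in L^1(K,\mu)$. The space $K$ is \emph{$p$-conductively homogeneous} if $\sup_{m\ge0}\sup_{|w|\ge1}\sigma_{p,m}\E_{M_*,p,m}(w)<\infty$.
\end{definition}

\begin{remark}\label{facts}
Under the hypotheses of Theorem \ref{main} the following is known; see also \cite[Section 2 and (3.8)]{CCK}. By \cite[Theorem 1.3]{Ki} there is $\sigma>0$ such that \eqref{cap} holds with $M=M_*$ and $\sigma_{p,m}\le c\sigma^m$. By \cite[Lemma 2.27]{Ki}, the latter bound gives
\begin{equation}\label{wm}
e_k(P_kf)\le C\,e_n(P_nf)\qquad\text{for }1\le k\le n\text{ and }f\in L^1(K,\mu).
\end{equation}
With this $\sigma$ one defines
\[
\N(f)=\sup_{n\ge1}e_n(P_nf)^{1/p},\qquad \W^p(K)=\{f\in L^p(K,\mu):\N(f)<\infty\},
\]
a Banach space with norm $\|f\|_{L^p}+\N(f)$. Finally, $\sigma>1$ if and only if $p>\dim_{AR}(K,d)$ \cite[Proposition 3.3]{Ki}, and in that case $\W^p(K)\subset C(K)$ \cite[Lemma 3.34]{Ki}.
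\end{remark}

\section{Proof of Theorem \ref{cutoff}}\label{sec3}

In $\R^d$ one makes a cutoff function continuous by mollifying it, which does not increase its energy. The substitute on $K$ is interpolation by a partition of unity. This has two defects: the result is only as continuous as the partition of unity, and each use multiplies the energy by a constant.

We deal with the first defect in Proposition \ref{small}. An interpolated cutoff can jump noticeably only on $O(\sigma^{-k})$ cells of generation $k$. As seen by any one measure, these cells concentrate on a set of zero capacity, near which the jumps can be removed at almost no cost. The Hahn--Banach theorem then makes the jumps small everywhere. We deal with the second defect in Lemma \ref{improve}, by interpolating only differences that are already small in energy.

Throughout this section the hypotheses of Theorem \ref{cutoff} are in force. Constants $C,C_0,C_1$ depend only on $p,L_*,M,c$. We start with the standard interpolation estimate, which goes back to \cite{KZ,Ki}.

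\begin{lemma}\label{lift}
Let $N\in\{M,M+2\}$ and $1\le k\le n$. Suppose that $\varphi_w\in l(T_n)$, $w\in T_k$, take values in $[0,1]$, equal $1$ on $Q_w$, vanish on $Q_a$ for $a\in T_k\setminus\Gamma_N(w)$, and satisfy $e_n(\varphi_w)\le B\sigma^k$. For $g\in l(T_k)$ put
\[
Ag=\frac{\sum_wg(w)\varphi_w}{\sum_w\varphi_w}\in l(T_n),\qquad Dg(w)=\max_{a\in\Gamma_{N+1}(w)}|g(a)-g(w)|.
\]
\begin{enumerate}[\rm(a)]
\item For $x\in Q_w$, $Ag(x)$ is a convex combination of the values $g(a)$, $a\in\Gamma_N(w)$. These values are taken by $g$ within distance $(N+1)\delta_k$ of $x$.
\item $|Ag(x)-Ag(y)|\le2\|g\|_\infty\sum_w|\varphi_w(x)-\varphi_w(y)|$ for all $x,y\in K$.
\item $\sigma^k\sum_wDg(w)^p\le Ce_k(g)$ and $e_n(Ag)\le CBe_k(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Let $\chi_w=\varphi_w/\sum_a\varphi_a$. The denominator is at least $1$, so
\[
\sum_w|\chi_w(x)-\chi_w(y)|\le2\sum_w|\varphi_w(x)-\varphi_w(y)|,
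\]
which gives (b). The first bound in (c) holds because $Dg(w)$ is at most the sum of the increments of $g$ along a path of at most $N+1$ edges starting at $w$, and the degrees are bounded.

Let $\{a,b\}$ be an edge of $T_n$ and let $w\in T_k$ be the ancestor of $a$. The ancestor of $b$ lies in $\Gamma_1(w)$. Subtracting the constant $g(w)$ from $g$, we get
\[
|Ag(a)-Ag(b)|\le2Dg(w)\sum_{w'\in\Gamma_{N+1}(w)}|\varphi_{w'}(a)-\varphi_{w'}(b)|.
\]
Taking $p$-th powers and summing gives $e_n(Ag)\le CB\sigma^k\sum_wDg(w)^p$.
\end{proof}

For $w\in T_k$ and $n\ge k$, let $\varphi_{w,n}\in l(T_n)$ be a $[0,1]$-valued minimizer for $\E_{M,p,n-k}(w)$. By \eqref{cap}, these functions satisfy the hypotheses of Lemma \ref{lift} with $N=M$ and $B=c$. We denote the corresponding operator by $A_{k,n}$.

Fix a free ultrafilter $\U$ on $\mathbb N$. We consider uniformly bounded sequences $u=(u_n)$ with $u_n\in l(T_n)$, defined for all large $n$, and operate on them termwise. Set
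\[
[u]=\lim_\U e_n(u_n)^{1/p},\qquad |u|=\lim_\U\|u_n\|_\infty,\qquad \bar u(x)=\lim_\U u_n(x),
\]
\[
\osc_u(x)=\inf_{\rho>0}\,\lim_\U\sup_{y,y'\in B(x,\rho)}|u_n(y)-u_n(y')|,\qquad \omega(u)=\sup_{x\in K}\osc_u(x).
\]
Let $\X$ be the vector space of those $u$ with $[u]<\infty$. The maps $[\cdot]$, $|\cdot|$, $\omega$ and $u\mapsto\osc_u(x)$ are seminorms on $\X$, and $x\mapsto\osc_u(x)$ is upper semicontinuous. Moreover,
\begin{equation}\label{lattice}
[u\vee v]^p\le[u]^p+[v]^p,\qquad \osc_{u\vee v}\le\osc_u\vee\osc_v,
\end{equation}
and likewise for $u\wedge v$.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(a)]
\item If $\omega(u)<\theta$, there are $\rho>0$ and $I\in\U$ such that, for all $n\in I$, we have $\|u_n-\bar u\|_\infty\le3\theta$, and $|u_n(x)-u_n(y)|\le\theta$ whenever $d(x,y)<\rho$. The last bound also holds for $\bar u$.
\item If $v^l\in\X$ and $\sup_l[v^l]<\infty$, there are finite convex combinations $q^l$ of $\{v^i:i\ge l\}$ that form a Cauchy sequence for $[\cdot]$.
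\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover $K$ by finitely many balls $B(x_i,\rho_i)$ on each of which the $\U$-limit of the oscillation of $u_n$ is less than $\theta$. Let $\rho$ be a Lebesgue number of this cover. Let $I$ consist of those $n$ for which, for every $i$, the oscillation of $u_n$ on $B(x_i,\rho_i)$ and $|u_n(x_i)-\bar u(x_i)|$ are both less than $\theta$. These choices have the stated properties.

(b) Each $e_n^{1/p}$ is the $\ell^p$-norm of a linear map, so it satisfies Clarkson's inequalities. These pass to the limit $[\cdot]$. Hence the completion of $\X/\{[\cdot]=0\}$ is uniformly convex, and so reflexive. Apply Mazur's lemma to a weakly convergent subsequence.
\end{proof}

For disjoint compact sets $E,F\subset K$, possibly empty, let $\X(E,F)$ be the set of $u\in\X$ with the following property: there are open neighborhoods of $E$ and $F$ such that, for all large $n$, $0\le u_n\le1$, $u_n=1$ on the first and $u_n=0$ on the second. This set is convex.

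For $|w|\ge1$ put $\hat\varphi_w=(\max_{a\in\Gamma_1(w)}\varphi_{a,n})_n$. It equals $1$ on $\bigcup_{a\in\Gamma_1(w)}Q_a$. This union is a neighborhood of $K_w$, since it contains the open set $K\setminus\bigcup_{a\in T_{|w|}\setminus\Gamma_1(w)}K_a$. It vanishes outside the compact set $\bigcup_{a\in\Gamma_{M+1}(w)}K_a$, which misses $F_w$. Thus
\begin{equation}\label{hat}
\hat\varphi_w\in\X(K_w,F_w),\qquad[\hat\varphi_w]^p\le(L_*+1)c\,\sigma^{|w|}.
\end{equation}

Call a compact set $Z$ \emph{thin} if there is $\Lambda<\infty$ such that, for every $j$, $Z$ can be covered by finitely many cells $K_w$ with $|w|\ge j$ and $\sum\sigma^{|w|}\le\Lambda$. Compact subsets of thin sets are thin. The next lemma uses nested bump functions. This device is classical in $\R^d$ (see \cite[Section 4.7]{EG}), and it is the one used at a single point in \cite{CCK}.

\begin{lemma}\label{null}
Let $Z$ be thin, let $V\supset Z$ be open and let $\eps>0$. There is $\psi\in\X(Z,K\setminus V)$ with $[\psi]\le\eps$ and $\omega(\psi)\le\eps$.
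\end{lemma}

\begin{proof}
Given any open $V'\supset Z$, take a cover as in the definition with $j$ large, and discard the cells that miss $Z$. By \eqref{lattice} and \eqref{hat}, the maximum of the $\hat\varphi_w$ over this cover is an element $\psi'\in\X(Z,K\setminus V')$ with $[\psi']^p\le C\Lambda$.

Put $V_1=V$. Inductively, choose such a $\psi^i\in\X(Z,K\setminus V_i)$, and an open set $V_{i+1}\supset Z$ on which $\psi^i_n=1$ for large $n$. Then $V_{i+1}\subset V_i$. Near a point of $V_{i+1}$ we have $\psi^i_n=1$, and near a point outside $V_i$ we have $\psi^i_n=0$. So every point has a neighborhood on which, for large $n$, at most one of $\psi^1_n,\dots,\psi^L_n$ is non-constant. By compactness, for large $n$ at most one of them changes along any given edge of $T_n$. Therefore $\psi=L^{-1}\sum_{i=1}^L\psi^i\in\X(Z,K\setminus V)$ satisfies
\[
[\psi]^p=L^{-p}\sum_{i=1}^L[\psi^i]^p\le C\Lambda L^{1-p},\qquad\omega(\psi)\le L^{-1}.
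\]
Since $p>1$, it suffices to take $L$ large.
\end{proof}

\begin{lemma}\label{absorb}
Let $I\subset\mathbb N$ be infinite. For $k\in I$ let $W_k\subset T_k$ satisfy $\sigma^k\#W_k\le\Lambda$, and put $Y_k=\bigcup_{w\in W_k}Q_w$. For every Borel probability measure $\nu$ on $K$ and every $\eps>0$, there are a thin set $Z$ and $k\in I$ with $\nu(Y_k\setminus Z)\le3\eps$.
\end{lemma}

\begin{proof}
After shrinking $I$, we may assume that $\one_{Y_k}\to\beta$ weakly in $L^2(\nu)$, where $0\le\beta\le1$. By Mazur's lemma and passage to a subsequence, there are finite convex combinations
\[
h_j=\sum_{k\in I,\,k\ge j}t_{j,k}\one_{Y_k}
\]
converging to $\beta$ $\nu$-a.e. By Egorov's theorem and inner regularity, the convergence is uniform on a compact set $Z\subset\{\beta\ge\eps\}$ with $\nu(\{\beta\ge\eps\}\setminus Z)\le\eps$. Then $\nu(Y_k\setminus Z)\to\int_{K\setminus Z}\beta\,d\nu\le2\eps$. It remains to show that $Z$ is thin.

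Take any $j$ so large that $h_j\ge\eps/2$ on $Z$. For $w\in W_k$, the function $\sum_{i<k}t_{j,i}\one_{Y_i}$ is constant on $Q_w$; call its value $\tau(w)$. For $0<\lambda<\eps/2$ let
\[
\mathcal C_\lambda=\bigcup_{k\in I,\,k\ge j}\{w\in W_k:\tau(w)\le\lambda<\tau(w)+t_{j,k}\}.
\]
This finite family covers $Z$, because at each point of $Z$ the partial sums of $h_j$ cross the level $\lambda$. Also
\[
\int_0^{\eps/2}\sum_{w\in\mathcal C_\lambda}\sigma^{|w|}\,d\lambda\le\sum_kt_{j,k}\,\sigma^k\#W_k\le\Lambda.
\]
Hence $\sum_{w\in\mathcal C_\lambda}\sigma^{|w|}\le2\Lambda/\eps$ for some $\lambda$, and this bound does not depend on $j$.
\end{proof}

The point of the next proposition is that $C_0$ does not depend on $\theta$.

\begin{proposition}\label{small}
There is $C_0$ such that for all $u\in\X(E,F)$ and $\theta>0$ there is $v\in\X(E,F)$ with $[v]^p\le C_0[u]^p+\theta$ and $\omega(v)\le\theta$.
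\end{proposition}

\begin{proof}
\emph{Step 1.} Fix a Borel probability measure $\nu$ on $K$ and $\eps\in(0,1)$. We construct $v\in\X(E,F)$ with
\begin{equation}\label{step1}
[v]^p\le C_0([u]^p+\eps)+2\eps^p,\qquad\int_K\osc_v\,d\nu\le5\eps.
\end{equation}
Put $v^k=(A_{k,n}u_k)_{n\ge k}$. By Lemma \ref{lift}(a), $v^k\in\X(E,F)$ for all large $k$. Let $I$ be the set of such $k$ with $e_k(u_k)\le[u]^p+\eps$. It belongs to $\U$, so it is infinite. By Lemma \ref{lift}(c), $[v^k]^p\le C_0([u]^p+\eps)$ for $k\in I$.

Since $\bigcup_{a\in\Gamma_1(w)}Q_a$ is a neighborhood of $K_w$, Lemma \ref{lift}(a) gives $\osc_{v^k}\le2Du_k(w)$ on $Q_w$ for $w\in T_k$. Let $W_k=\{w\in T_k:Du_k(w)>\eps\}$. Then
\[
\sigma^k\#W_k\le C\eps^{-p}([u]^p+1),\qquad \osc_{v^k}\le2\eps\ \text{ outside }Y_k=\bigcup_{w\in W_k}Q_w.
\]
By Lemma \ref{absorb}, we can fix a thin set $Z$ and $k\in I$ with $\nu(Y_k\setminus Z)\le3\eps$.

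We now modify $v^k$ near $Z$. Lemma \ref{null} gives $h\in\X(Z\cap E,F)$ with $[h],\omega(h)\le\eps$. Let $O\supset Z\cap E$ be an open set on which $h_n=1$ for large $n$. The compact set $Z\setminus O$ misses $E$, so it has an open neighborhood $V$ whose closure misses $E$. Lemma \ref{null} gives $\psi\in\X(Z,K\setminus(O\cup V))$ with $[\psi],\omega(\psi)\le\eps$. Define
\[
v=\big(v^k\wedge(1-\psi)\big)\vee h.
\]
Near $F$ both $v^k$ and $h$ vanish, so $v=0$. There is a neighborhood of $E$ that misses $\overline V$ and on which $v^k=1$. At each of its points either $h=1$ or $\psi=0$, so $v=1$. Thus $v\in\X(E,F)$, and \eqref{lattice} gives the energy bound in \eqref{step1}.

Near $Z$ we have $\psi=1$ and hence $v=h$, so $\osc_v\le\eps$ on $Z$. Outside $Y_k$ we have $\osc_v\le2\eps$ by \eqref{lattice}. On $Y_k\setminus Z$ we use $\osc_v\le1$. This proves \eqref{step1}.

\emph{Step 2.} Let $\mathcal K=\{v\in\X(E,F):[v]^p\le C_0[u]^p+\theta\}$ and
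\[
G=\{g\in C(K):g\ge\osc_v\text{ for some }v\in\mathcal K\}.
\]
Both sets are convex and non-empty. If $G$ meets the open convex set $G'=\{g\in C(K):\max g<\theta\}$, we are done. Otherwise a non-zero continuous linear functional separates them. It is bounded above on $G'$, so it is positive, and after normalization it is a probability measure $\nu$. Thus $\int g\,d\nu\ge\theta$ for all $g\in G$. Each $\osc_v$ is bounded and upper semicontinuous, so it is a decreasing limit of continuous functions. Hence $\int\osc_v\,d\nu\ge\theta$ for all $v\in\mathcal K$. This contradicts Step 1 for small $\eps$.
\end{proof}

Using these cutoffs in Lemma \ref{lift}, we obtain a smoothing procedure whose cost is independent of its accuracy.

\begin{lemma}\label{smooth}
There is $C_1$ such that for all $z\in\X$ and $\eta>0$ there is $\tilde z\in\X$ with
\[
[\tilde z]\le C_1[z]+\eta,\qquad\omega(\tilde z)\le\eta,\qquad|z-\tilde z|\le7\omega(z)+\eta.
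\]
\end{lemma}

\begin{proof}
Let $\theta=\omega(z)+\eta/7$, and take $\rho$ and $I$ from Lemma \ref{basic}(a). Let $\eta'>0$, and fix $k\in I$ with $(M+3)\delta_k<\rho$ and $e_k(z_k)^{1/p}\le[z]+\eta'$. By \eqref{hat} and Proposition \ref{small}, for each $w\in T_k$ there is $\varphi'_w\in\X(K_w,F_w)$ with
\[
[\varphi'_w]^p<B\sigma^k,\qquad 2\|z_k\|_\infty\,\#T_k\;\omega(\varphi'_w)\le\eta,
\]
where $B=C_0(L_*+1)c+1$. Put
\[
\tilde z_n=\frac{\sum_{w\in T_k}z_k(w)\varphi'_{w,n}}{\sum_{w\in T_k}\varphi'_{w,n}}.
\]
For all $n$ in a set belonging to $\U$, Lemma \ref{lift} applies with $N=M+2$. Part (c) gives $[\tilde z]\le C_1([z]+\eta')$, and we choose $\eta'=\eta/C_1$. Part (b) gives $\omega(\tilde z)\le\eta$. Part (a) gives $\|\tilde z_n-z_k\|_\infty\le\theta$. Since $\|z_k-z_n\|_\infty\le6\theta$ for $n\in I$, we get $|z-\tilde z|\le7\theta$.
\end{proof}

Call a sequence $(v^l)_{l\ge1}$ in $\X$ \emph{$R$-good} if $\omega(v^l)\to0$ and $\limsup_l[v^l]\le R$. A good sequence need not be equicontinuous. The next lemma replaces it, at an arbitrarily small cost in energy, by one that stays in a small uniform ball.

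\begin{lemma}\label{improve}
Let $(v^l)$ be $R$-good and let $\eta>0$. There are a finite convex combination $q$ of the $v^l$ and an $(R+\eta)$-good sequence $(\tilde v^l)$ such that
\[
\omega(q)\le\eta,\qquad[q]\le R+\eta,\qquad|\tilde v^l-q|\le\eta\quad\text{for all }l.
\]
\end{lemma}

\begin{proof}
Let $\eta'=\eta/(C_1+15)$, and take $(q^l)$ from Lemma \ref{basic}(b). This sequence is also $R$-good. After discarding finitely many terms, we have for all $l$
\[
\omega(q^l)\le\eta',\qquad[q^l]\le R+\eta',\qquad[q^l-q^1]\le\eta'.
\]
Put $q=q^1$ and $z^l=q^l-q$. Let $\tilde z^l$ be given by Lemma \ref{smooth} with parameter $\eta'/l$, and set $\tilde v^l=q^l-\tilde z^l$. Then
\[
\omega(\tilde v^l)\le\omega(q^l)+\eta'/l\to0,\qquad[\tilde v^l]\le R+(C_1+2)\eta',
\]
and $|\tilde v^l-q|=|z^l-\tilde z^l|\le7\omega(z^l)+\eta'\le15\eta'$.
\end{proof}

\begin{proposition}\label{cont}
Let $u\in\X(E,F)$ and $\eps>0$. There are $[0,1]$-valued functions $f\in C(K)$ and $g_n\in l(T_n)$ such that
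\[
\|g_n-f\|_\infty\to0,\qquad\limsup_{n\to\infty}e_n(g_n)\le C[u]^p+\eps.
\]
Moreover $f$, and $g_n$ for all large $n$, equal $1$ on a fixed neighborhood of $E$ and $0$ on a fixed neighborhood of $F$.
\end{proposition}

\begin{proof}
Proposition \ref{small} provides an $R$-good sequence in $\X(E,F)$, where $R^p=C_0[u]^p$. Let $0<\eta<1/4$. Apply Lemma \ref{improve} repeatedly with parameters $\eta_i=2^{-i}\eta$, $i\ge1$, each time to the sequence produced in the previous step. Let $q^i$ be the convex combination obtained in step $i$. Then $q^1\in\X(E,F)$ and
\[
\omega(q^i)\le\eta_i,\qquad[q^i]\le R+\eta,\qquad|q^{i+1}-q^i|\le\eta_i.
\]
The last bound holds because $q^{i+1}$ is a convex combination of elements within $\eta_i$ of $q^i$.

Consequently the functions $\bar q^{\,i}$ converge uniformly to a function $f^0$ with $\|f^0-\bar q^{\,1}\|_\infty\le\eta$. In particular $f^0>3/4$ on $E$ and $f^0<1/4$ on $F$. By Lemma \ref{basic}(a) with $\theta=2\eta_i$, the function $\bar q^{\,i}$ varies by at most $2\eta_i$ over small distances, so $f^0$ is continuous. By the same lemma we can choose $n_1<n_2<\cdots$ such that
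\[
\|q^i_{n_i}-\bar q^{\,i}\|_\infty\le6\eta_i,\qquad e_{n_i}(q^i_{n_i})^{1/p}\le R+2\eta.
\]
For $n_i\le n<n_{i+1}$ put $g^0_n=A_{n_i,n}q^i_{n_i}$, and put $g_n^0=0$ for $n<n_1$. By Lemma \ref{lift} and the uniform continuity of $f^0$, we have $g^0_n\to f^0$ uniformly and $e_n(g^0_n)\le C(R+2\eta)^p$. Finally, compose $f^0$ and $g_n^0$ with $t\mapsto0\vee(3t-1)\wedge1$, and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
Apply Proposition \ref{cont} with $u=\hat\varphi_w$ and $\eps=\sigma^{|w|}$, and use \eqref{hat}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{dirichlet}}

We now assume the hypotheses of Theorem \ref{main}, so that Section \ref{sec3} applies with $M=M_*$. Constants may also depend on those in (K1), (K2) and \eqref{wm}. If $g_n\in l(T_n)$ and $g_n\to f$ uniformly, then \eqref{wm} gives $e_k(P_kg_n)\le Ce_n(g_n)$ for $k\le n$. Letting $n\to\infty$, we obtain
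\begin{equation}\label{transfer}
\N(f)^p\le C\liminf_{n\to\infty}e_n(g_n).
\end{equation}
The same argument works with limits along $\U$.

The space $\W^p(K)$ is reflexive (compare \cite{Sh,Ki}). Indeed, by \eqref{wm} the norm $(\|f\|_{L^p}^p+\lim_\U e_n(P_nf))^{1/p}$ is equivalent to the given one, and it satisfies Clarkson's inequalities.

\begin{proof}[Proof of Theorem \ref{main}]
(i) With continuous cutoffs in hand, we can use the familiar discrete convolution argument, as in \cite{MS}. For $g\in l(T_k)$ put
\[
R_kg=\frac{\sum_{w\in T_k}g(w)f_w}{\sum_{w\in T_k}f_w}\in C(K),
\]
where the $f_w$ come from Theorem \ref{cutoff}. This is the uniform limit, as $n\to\infty$, of the functions $Ag$ of Lemma \ref{lift} formed from the $g_{w,n}$ with $N=M+2$. By that lemma and \eqref{transfer},
\begin{equation}\label{Rk}
\N(R_kg)^p\le Ce_k(g),
\end{equation}
and on $Q_w$ the function $R_kg$ is a convex combination of the values $g(a)$, $a\in\Gamma_{M+2}(w)$. Hence $R_kP_kf\in\W^p(K)\cap C(K)$, and $R_kP_kf\to f$ uniformly for every $f\in C(K)$. This proves density in $C(K)$.

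By (K2) and Jensen's inequality, $\|R_kP_kf\|_{L^p}\le C\|f\|_{L^p}$. Since $C(K)$ is dense in $L^p(K,\mu)$, it follows that $R_kP_kf\to f$ in $L^p(K,\mu)$ for every $f\in L^p(K,\mu)$. If $f\in\W^p(K)$, this sequence is bounded in $\W^p(K)$ by \eqref{Rk}. By reflexivity it converges weakly to $f$ in $\W^p(K)$. By Mazur's lemma, $f$ is a limit in norm of convex combinations of its terms, and these are continuous.

\smallskip
(ii) Since $\sigma=r^s$, the assertions on the sign of $s$ and the inclusion for $s<0$ are contained in Remark \ref{facts}. Let $s\ge0$, and let $Z$ be a non-empty compact set with $\Ha^s(Z)<\infty$.

We first check that $Z$ is thin. If $s=0$, then $Z$ is finite and $\sigma=1$, so this is clear. If $s>0$, then for each $j$ we can cover $Z$ by finitely many non-empty open sets $U_i$ with $\diam U_i\le r^j$ and $\sum_i(\diam U_i)^s\le\Ha^s(Z)+1$. Choose $k_i\ge j$ with $r^{k_i+1}<\diam U_i\le r^{k_i}$, and replace $U_i$ by the cells of generation $k_i$ that meet it. By (K1), this gives a cover with $\sum\sigma^{|w|}\le Cr^{-s}(\Ha^s(Z)+1)$.

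Now let $Z$ be any non-empty thin set, and let $V_j=\{x:d(x,Z)<1/j\}$. Lemma \ref{null}, Proposition \ref{cont} and \eqref{transfer} give $f_j\in C(K)$ with
\[
0\le f_j\le1,\qquad f_j=1\text{ near }Z,\qquad f_j=0\text{ outside }V_j,\qquad\N(f_j)\le2^{-j}.
\]
Since $f_j\to\one_Z$ boundedly, $e_k(P_k\one_Z)=0$ for every $k$. Thus each $P_k\one_Z$ is constant. If $Z\ne K$, some cell misses $Z$, and therefore $\mu(Z)=0$. The set $K$ itself is not thin, for otherwise a cell $K_w\ne K$ would be thin and hence null, contrary to (K2). So every thin set is null, and
\begin{equation}\label{infinite}
\Ha^s(K)=\infty.
\end{equation}

Choose $j_1<j_2<\cdots$ with $\mu(V_{j_i})\le2^{-ip}$. The series $f=\sum_if_{j_i}$ converges absolutely in $\W^p(K)$. Outside $Z$ it is a locally finite sum of continuous functions. For each $L$, we have $f\ge L$ on a neighborhood of $Z$. Hence $f:K\to[0,\infty]$ is continuous and $f^{-1}(\infty)=Z$.

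\smallskip
(iii) Let $f\in\W^p(K)$. The value $P_nf(w)$ is a convex combination of the values of $P_{n+1}f$ on $S(w)$. The graph on $S(w)$ has bounded size, and it is connected because $K_w$ is. Therefore
\[
\sum_{a\in T_{n+1}}|P_{n+1}f(a)-P_nf(\pi(a))|^p\le C\E_p^{n+1}(P_{n+1}f)\le C\N(f)^pr^{-s(n+1)}.
\]
Call $a\in T_{n+1}$ bad if $|P_{n+1}f(a)-P_nf(\pi(a))|>n^{-2}$. There are $O(n^{2p}r^{-sn})$ bad cells in $T_{n+1}$, each of diameter $O(r^n)$. So the set of points lying in infinitely many bad cells is $\Ha^t$-null for every $t>s$. At any other point $x$, the sequence $P_nf(x)$ has a finite limit, so $x$ is not a pole.

If $s=0$, the bound is attained by (ii) with $Z$ a point. For $s>0$ we use Howroyd's theorem \cite{Ho}: a compact metric space with $\Ha^s(K)=\infty$ contains a compact set $Z$ with $0<\Ha^s(Z)<\infty$. It applies by \eqref{infinite}, and (ii) gives a function whose set of poles is $Z$.
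\end{proof}

\begin{proof}[Proof of Corollary \ref{dirichlet}]
Say that $u\in\X$ \emph{represents} $f\in C(K)$ if $\lim_\U\|u_n-f\|_\infty=0$. For $f\in\mathcal D:=\W^2(K)\cap C(K)$ put
\[
\E(f)=\inf\{[u]^2:u\text{ represents }f\}.
\]
The sequence $(P_nf)$ represents $f$. Together with \eqref{transfer} along $\U$, this shows that $C^{-1}\N(f)^2\le\E(f)\le\N(f)^2$.

Clearly $\E^{1/2}$ is a seminorm. The parallelogram law for $[\cdot]$ gives $\E(f+g)+\E(f-g)\le2\E(f)+2\E(g)$. Applying this to the pair $f+g$, $f-g$ gives the reverse inequality, so $\E$ is a quadratic form. Truncating representatives shows that $0\vee f\wedge1\in\mathcal D$ and $\E(0\vee f\wedge1)\le\E(f)$.

Suppose that $f,g\in\mathcal D$ have disjoint supports and are represented by $u,v$. Replace $u_n$ by $\operatorname{sgn}(u_n)(|u_n|-\|u_n-f\|_\infty)^+$, with the absolute value taken pointwise. The new sequence still represents $f$, has no larger energy, and vanishes wherever $f$ does. Do the same with $v$. For large $n$, no edge of $T_n$ then carries increments of both $u_n$ and $v_n$. Hence $\E(f\pm g)\le\E(f)+\E(g)$, which means that $\E(f,g)=0$.

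By Theorem \ref{main}(i), $\E$ extends by continuity to a form on $\W^2(K)$ that is comparable to $\N^2$, and so is closed. The Markov property and locality pass to the closure \cite[Theorems 3.1.1 and 3.1.2]{FOT}. Regularity is Theorem \ref{main}(i). Since $\E(1)=0$, there is no killing part in the Beurling--Deny decomposition, so the form is strongly local.
\end{proof}

\section{The case $p=1$}

We finish by showing that the hypothesis $p>1$ is needed in Theorem \ref{cutoff} and in Theorem \ref{main}(i). The example is elementary. For related results on functions of bounded variation on the gasket, see \cite{ABC}.

\begin{proposition}\label{gasket}
Let $K$ be the Sierpi\'nski gasket, with its standard partition into $3^n$ cells of generation $n$ and its normalized Hausdorff measure. Then $K$ is $1$-conductively homogeneous with $\sigma=1$. If $g_n\in l(T_n)$ converges uniformly to a non-constant $f\in C(K)$, then $\E_1^n(g_n)\to\infty$. In particular, $\W^1(K)\cap C(K)$ consists of the constants.
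\end{proposition}

\begin{proof}
Here $M_*=1$, and we take the edges as covering system. At most three edges leave $S^m(w)$, so $\E_{1,1,m}(w)\le3$. The oscillation of a function on a connected graph is at most its $1$-energy. This gives $\sigma_{1,m}\le1$, and also $\E_{1,1,m}(w)\ge1$ whenever $\Gamma_1(w)\ne T_{|w|}$. The first assertion follows.

Let $V_*$ be the countable dense set of vertices of cells, and fix $t\in(\min f,\max f)\setminus f(V_*)$. Give each vertex the sign of $f-t$, and call a cell \emph{mixed} if both signs occur among its three vertices. By connectedness, mixed cells exist, and every mixed cell has a mixed child.

Suppose that a mixed cell has exactly one mixed child. The other two children share a vertex, so their five vertices have the same sign. The sixth vertex $x$ is a vertex of both the cell and its mixed child, and in each of them it is the only vertex of its sign. If this situation persisted in all later generations, vertices of the opposite sign would converge to $x$. That is impossible, because $f$ is continuous and $f(x)\ne t$. So every mixed cell has at least two mixed descendants in some generation, and the number $J_k$ of mixed cells in $T_k$ tends to infinity.

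Let $b_n(t)$ be the number of edges $\{a,a'\}$ of $T_n$ with $g_n(a)\le t<g_n(a')$. Fix $k$. For large $n$, the function $g_n$ takes values on both sides of $t$ on the connected graph $S^{n-k}(w)$, for each mixed $w\in T_k$. Hence $b_n(t)\ge J_k$ for large $n$, and so $b_n(t)\to\infty$. By Fatou's lemma, $\E_1^n(g_n)=\int_\R b_n(t)\,dt\to\infty$. Taking $g_n=P_nf$ gives the last assertion.
\end{proof}

\end{document}
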